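\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\Tor}{Tor}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\APL}{A_{PL}}
\numberwithin{equation}{section}

\title{Formality of Homogeneous Bundles and\\ Iterated Sphere Bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Zhou proved that the Bianchi-Massey tensor decides the formality of a sphere bundle over a closed formal manifold. We determine exactly how many obstructions are needed when the sphere is replaced by any compact homogeneous space $G/H$. A bundle with this fiber and structure group $G$ over a formal space is formal if and only if it is $A_{r+2}$-formal, where $r=\rk G-\rk H$. For every $G/H$ with $r\geq 1$ the number $r+2$ is optimal, already over closed simply connected manifolds. In contrast, no finite number of obstructions suffices for an $S^q$-bundle over an $S^p$-bundle over a closed formal manifold, whenever $p<q$ are odd. In particular, the hypothesis on the Euler class in the two-stage criterion of Yang and Liu cannot be removed.
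\end{abstract}

\section{Introduction}

Sullivan \cite{Sullivan} attaches to a space $X$ a commutative differential graded algebra (CDGA) $\APL(X)$, and $X$ is formal if a chain of quasi-isomorphisms joins this algebra to its cohomology. Spheres, compact Lie groups and compact K\"ahler manifolds \cite{DGMS} have this property. The total space of a bundle may fail to have it even when the base and the fiber are both formal.

The failure is recorded by the operations $m_3,m_4,\ldots$ of a minimal $A_\infty$-model on $H^*(X)$. One says that $X$ is $A_n$-formal if some such model has $m_3=\cdots=m_n=0$. For a closed oriented manifold, $A_3$-formality amounts to the vanishing of the Bianchi-Massey tensor of Crowley and Nordstr\"om \cite{CN}. By recent work of Yang and Liu \cite{YL}, $A_4$-formality amounts to the vanishing of this tensor and of the pentagonal tensor of Nagy and Nordstr\"om \cite{NN}. For bundles with a given fiber over formal bases of arbitrary dimension, we ask for the least $n$ such that $A_n$-formality of the total space implies formality.

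Several cases are understood. Lupton \cite{Lupton} and Amann-Kapovitch \cite{AK} showed, in the simply connected setting, that there is no obstruction at all for positively elliptic fibers satisfying Halperin's conjecture. These include the homogeneous spaces of equal rank. Zhou \cite[Theorem 1.1]{Zhou} proved that an oriented sphere bundle over a closed oriented formal manifold is formal exactly when its Bianchi-Massey tensor vanishes. Yang and Liu \cite[Theorem 1.4]{YL} extended this to towers of two odd sphere bundles whose second Euler class is pulled back from the base, where the two tensors together decide formality. They also discuss the finite range of obstructions for models $R\otimes\Lambda(u_1,\ldots,u_s)$ with $dR=0$ and $du_i\in R$. Principal bundles have such models, so we claim no novelty for part (1) below when $H$ is trivial.

Our first theorem answers the question for every compact homogeneous fiber.

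\begin{thm}\label{main}
Let $G$ be a compact connected Lie group, $H$ a closed subgroup, and $r=\rk G-\rk H$.
\begin{enumerate}[(1)]
\item Let $X\to M$ be a bundle with fiber $G/H$ and structure group $G$ over a formal space. Then $X$ is formal if and only if it is $A_{r+2}$-formal.
\item If $r\geq1$, there is such a bundle over a closed simply connected formal manifold whose total space is $A_{r+1}$-formal but not formal.
\end{enumerate}
\end{thm}

In (1) the base need not be compact or satisfy Poincar\'e duality, and the fiber need not be formal. The sphere $S^k=SO(k+1)/SO(k)$ has $r=1$ for odd $k$ and $r=0$ for even $k$, which gives the two assertions of Zhou's theorem. We also obtain the exact list of homogeneous fibers to which that theorem extends.

\begin{cor}\label{tensors}
Let $H$ be connected, and consider all bundles as in Theorem \ref{main} over closed oriented formal manifolds. The Bianchi-Massey tensor decides the formality of all their total spaces if and only if $r\leq1$. The Bianchi-Massey and pentagonal tensors together do so if and only if $r\leq2$.
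\end{cor}

One might expect that a few more obstructions would handle the two-stage towers left out by Yang and Liu. This is false, even with the dimensions of both spheres fixed.

\begin{thm}\label{two stage}
Let $p<q$ be positive odd integers and let $n\geq3$. There are a closed simply connected formal manifold $M$, an oriented $S^p$-bundle $Y\to M$ and an oriented $S^q$-bundle $X\to Y$ such that $X$ is $A_n$-formal but not formal.
\end{thm}

For $n\geq4$ both tensors of these manifolds vanish. Combining the two constructions gives a dichotomy for towers of any length.

\begin{thm}\label{towers}
Fix positive odd integers $k_1,\ldots,k_r$, at most two of which equal $1$. Consider all towers $X_r\to\cdots\to X_1\to X_0$, where $X_0$ is a closed simply connected formal manifold and $X_i\to X_{i-1}$ is an oriented $S^{k_i}$-bundle. If $k_1\geq\cdots\geq k_r$, the least $n$ for which $A_n$-formality of $X_r$ always implies formality is $r+2$. In every other case no such $n$ exists.
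\end{thm}

The upper bound combines an argument of Kaledin \cite{Kaledin,Lunts} with the classical vanishing of $\Tor$ above the rank difference (compare \cite{Baum}). Most of the work lies in the examples. There we suppress the low obstructions by a weight grading modulo an integer, an idea of Cirici and Horel \cite{CH}. We detect the remaining obstruction by twisting the differential with a class of degree 3, as in \cite{AS,Cavalcanti}. We then pass to closed manifolds by the Poincar\'e dualization studied by Milivojevi\'c, Stelzig and Zoller \cite{MSZ}.

Section 2 collects the facts we need about $A_\infty$-models and bundles. Theorem \ref{main} and Corollary \ref{tensors} are proved in Section 3, and Theorems \ref{two stage} and \ref{towers} in Section 4.

\section{Preliminary}

Coefficients are rational unless indicated. Spaces are connected, have the homotopy type of CW complexes, and have finite Betti numbers. Manifolds are smooth. We write $\simeq$ for equivalence through quasi-isomorphisms. Auxiliary CDGAs may have elements of negative degree. This does not change the meaning of formality, because maps from a Sullivan algebra lift up to homotopy through quasi-isomorphisms of $\Z$-graded CDGAs as well. For a DG module $C$ over a CDGA $S$, we denote by $S\ltimes C$ the CDGA $S\oplus C$ with $C\cdot C=0$.

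\subsection{Minimal $A_\infty$-models}

A CDGA $\K$ is $A_\infty$-quasi-isomorphic to an $A_\infty$-algebra $(H^*(\K),m_2,m_3,\ldots)$ with $m_1=0$. This is a \textbf{minimal $A_\infty$-model} of $\K$, and it is unique up to $A_\infty$-isomorphism \cite{Kadeishvili}, \cite[Chapters 9--11]{LV}.

\begin{defn}
For $n\geq2$, a CDGA is \textbf{$A_n$-formal} if it has a minimal $A_\infty$-model with $m_k=0$ for $3\leq k\leq n$. A space $X$ is $A_n$-formal if $\APL(X)$ is.
\end{defn}

A formal CDGA is $A_n$-formal for all $n$. Conversely, if some minimal model has $m_k=0$ for all $k\geq3$, then $\K$ is formal as an associative algebra, and hence as a CDGA by \cite{Saleh} or \cite[Theorem A]{CPRW}.

We encode a minimal model as a square-zero coderivation $b=b_2+b_3+\cdots$ of degree 1 of the reduced tensor coalgebra on the suspension of $H^*(\K)$. The component $b_k$ of arity $k$ corresponds to $m_k$. The bracket of coderivations of arities $i$ and $j$ has arity $i+j-1$, and $[b_2,-]$ is the Hochschild differential. The next lemma is due to Kaledin \cite{Kaledin,Lunts}; we include its short proof.

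\begin{lem}\label{kaledin}
Let $\K$ be $A_k$-formal with $k\geq3$, and let $b$ be any minimal model with $b_j=0$ for $2<j<k$. Then $b_k=[b_2,\xi]$ for a coderivation $\xi$ of degree $0$ and arity $k-1$.
\end{lem}
\begin{proof}
There is a coalgebra automorphism $\Phi$ such that $b'=\Phi b\Phi^{-1}$ has $b'_3=\cdots=b'_k=0$. After composing with the inverse of its linear part, we may assume that this linear part is the identity. Let $E$ be the coderivation multiplying each word by its length. Then $b'+[E,b']=\sum_j(2-j)b'_j$ vanishes on words of length at most $k$. The same holds for its conjugate $b+[\Phi^{-1}E\Phi,b]$. Write $\Phi^{-1}E\Phi=E+\xi_2+\xi_3+\cdots$ by arity. The component of arity $k$ gives $(2-k)b_k+[\xi_{k-1},b_2]=0$, so we can take $\xi=\xi_{k-1}/(2-k)$.
\end{proof}

The two tensors enter this paper only through the following statement.

\begin{thm}[{\cite[Section 2]{CN}, \cite[Theorem 1.3 and Proposition 2.5]{YL}}]\label{comparison}
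A closed oriented manifold is $A_3$-formal if and only if its Bianchi-Massey tensor vanishes. In that case it is $A_4$-formal if and only if its normalized pentagonal tensor vanishes.
\end{thm}

Yang and Liu use $C_\infty$-models and the Harrison class of $m_4$. Their formulation agrees with the one above by Lemma \ref{kaledin}, since the Harrison complex is a direct summand of the Hochschild complex \cite{Barr}.

\begin{defn}
Let $\Gamma$ be $\Z$ or $\Z/\ell$. A \textbf{weight grading} on a CDGA is an additional algebra grading by $\Gamma$ for which $d$ has weight $-1$.
\end{defn}

\begin{lem}\label{transfer}
A CDGA with a weight grading has a minimal $A_\infty$-model in which each $m_k$ has weight $k-2$.
\end{lem}
\begin{proof}
Choose a contraction onto cohomology whose inclusion and projection have weight $0$ and whose homotopy has weight $1$. The transferred operation $m_k$ is a sum over binary trees with $k$ leaves, and each term contains the homotopy $k-2$ times.
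\end{proof}

\subsection{Models of bundles}

Suppose that we adjoin odd generators $\theta_i$ to a CDGA $\K$, with each $d\theta_i$ a cocycle of $\K$. The isomorphism type of the result depends only on the classes $[d\theta_i]$, and a quasi-isomorphism out of $\K$ extends to a quasi-isomorphism of the corresponding extensions. So such extensions can be carried along any equivalence. An oriented odd sphere bundle is modeled by adjoining one generator whose differential represents the Euler class \cite[Chapter 20]{Halperin}.

Let $G$ be a compact connected Lie group and $P=H^*(BG)=\Q[c_1,\ldots,c_m]$. Choosing cocycles for the $c_i$ gives a quasi-isomorphism $P\to\APL(BG)$. For a $G$-space $F$, write $F_G=EG\times_GF$. A bundle $X\to M$ with fiber $F$ and structure group $G$ is a pullback of $F_G\to BG$. Since $BG$ is simply connected, the Eilenberg-Moore theorem in the form \cite[Chapter 20]{Halperin} gives an equivalence of CDGAs $\APL(X)\simeq\APL(M)\otimes^L_P\APL(F_G)$.

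By the Koszul resolution of $P$ over $P\otimes P$, the right side is obtained from $\APL(M)\otimes\APL(F_G)$ by adjoining odd generators $\sigma_i$ with $d\sigma_i=c_i\otimes1-1\otimes c_i$. Hence, when $M$ and $F_G$ are formal,
\begin{equation}\label{model}
\APL(X)\simeq H^*(M)\otimes H^*(F_G)\otimes\Lambda(\sigma_1,\ldots,\sigma_m)\simeq H^*(M)\otimes^L_PH^*(F_G).
\end{equation}

Two realization results will turn algebras into bundles. The first is the theorem of Sullivan and Barge \cite[Theorem 13.2]{Sullivan}, \cite{Barge}, in the following form. If $\A$ is a Poincar\'e duality algebra of odd dimension at least 5 with $\A^0=\Q$ and $\A^1=0$, then $(\A,0)\simeq\APL(M)$ for a closed simply connected manifold $M$. The second is also standard; compare \cite{BK} for vector bundles.

\begin{lem}\label{bundles}
Let $M$ be a closed manifold and $\chi:P\to H^*(M)$ a morphism of graded algebras. For some integer $\lambda>0$ there is a principal $G$-bundle over $M$ with characteristic homomorphism $c\mapsto\lambda^{|c|}\chi(c)$.
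\end{lem}
\begin{proof}
Take the $c_i$ integral, with those of degree 2 forming a basis of $H^2(BG;\Z)$. They define a map $BG\to L=\prod_iK(\Z,|c_i|)$ whose homotopy fiber is simply connected and has finite homotopy groups. Let $\mu_\lambda:L\to L$ multiply the $i$-th fundamental class by $\lambda^{|c_i|}$.

For a prime $p$, the fundamental classes generate $H^*(L;\Z/p)$ under products and Steenrod operations, so $\mu_p^*$ is zero on this ring in positive degrees. By induction on a composition series, $\mu_{|\pi|}^*$ is zero on $H^{>0}(L;\pi)$ for every finite abelian group $\pi$. Each obstruction in the Moore-Postnikov tower of $BG\to L$ can therefore be killed by precomposing with some $\mu_\lambda$. Thus some $\mu_{\lambda_1}$ lifts to a stage above $\dim M$.

Choose $\lambda_0$ with all $\lambda_0^{|c_i|}\chi(c_i)$ integral. These classes define a map $M\to L$, whose composite with $\mu_{\lambda_1}$ lifts to $BG$. Take $\lambda=\lambda_0\lambda_1$.
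\end{proof}

The factor $\lambda^{|c|}$ is an automorphism of $H^*(M)$, so it does not affect the model \eqref{model} up to isomorphism. Taking $G=SO(k+1)$ with $k$ odd, we also see that every class in $H^{k+1}(M)$ has a nonzero multiple which is the Euler class of an oriented $S^k$-bundle.

\section{Formality of Homogeneous Bundles over Formal Spaces}

\subsection{The first $r$ obstructions determine formality}

\begin{prop}\label{width}
Let $\K$ have a weight grading by $\Z$ with $H^*(\K)$ concentrated in weights $0,\ldots,w$. If $\K$ is $A_{w+2}$-formal, then it is formal.
\end{prop}
\begin{proof}
Call a minimal model homogeneous if each $b_j$ has weight $j-2$. One exists by Lemma \ref{transfer}. Suppose that $3\leq k\leq w+2$ and that $b$ is homogeneous with $b_j=0$ for $2<j<k$. Lemma \ref{kaledin} gives $b_k=[b_2,\xi]$. Since $b_2$ has weight $0$, we may replace $\xi$ by its component of weight $k-2$.

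Bracketing with $\xi$ now raises both arity and weight by $k-2$. So $e^\xi be^{-\xi}$ is again a homogeneous minimal model. It agrees with $b$ in arities below $k$, and its component of arity $k$ is $b_k+[\xi,b_2]=0$.

By induction there is a homogeneous model with $b_3=\cdots=b_{w+2}=0$. For $j>w+2$, the operation $b_j$ takes values in weights greater than $w$, so it vanishes too.
\end{proof}

\begin{thm}\label{general}
Let $X\to M$ be a bundle with fiber $F$ and compact connected structure group $G$, where $M$ and $F_G$ are formal. Suppose that
$$
\Tor^P_j\big(H^*(M),H^*(F_G)\big)=0\quad\text{for all }j>w.
$$
Then $X$ is formal if and only if it is $A_{w+2}$-formal.
\end{thm}
\begin{proof}
In \eqref{model}, give each $\sigma_i$ weight 1 and the two cohomology rings weight 0. The cohomology of weight $j$ is the displayed $\Tor$ group, so Proposition \ref{width} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)]
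For $F=G/H$ we have $F_G\simeq BH$. Let $H_0$ be the identity component of $H$. The ring $H^*(BH_0)$ is polynomial. By averaging over the finite group $H/H_0$, we can choose an invariant space of generators and equivariant cocycle representatives for it. This gives an equivariant quasi-isomorphism $H^*(BH_0)\to\APL(BH_0)$. Taking invariants shows that $BH$ is formal.

The ring $Q=H^*(BH)$ is a finitely generated $P$-module. As the ring of invariants of a finite group acting on $H^*(BH_0)$, it is Cohen-Macaulay of dimension $\rk H$ \cite[Section 6.4]{BH}. By the Auslander-Buchsbaum formula, its projective dimension over $P$ is $\rk G-\rk H=r$. So Theorem \ref{general} applies with $w=r$.
\end{proof}

\begin{rmk}
When $H^*(X)$ is finite dimensional, the proof decides formality by $r$ successive finite linear systems $b_k=[b_2,\xi]$, $3\leq k\leq r+2$. By Lemma \ref{kaledin}, an unsolvable system proves non-formality, whichever solutions were chosen earlier.
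\end{rmk}

\subsection{A criterion for late obstructions}

Throughout, $t$ is a variable of degree $-2$. For a CDGA $\K$ and a cocycle $u\in\K^3$, put
$$
T(\K,u)=H^*\big(\K[[t]],\,d+tu\big),\qquad\text{where }\K[[t]]^i=\prod_{j\geq0}\K^{i+2j}t^j .
$$
We say that a $\Q[t]$-module has \textbf{long torsion} if it has a homogeneous element which is killed by a power of $t$ but not by $t$.

\begin{defn}\label{def critical}
Let $\ell\geq1$. A CDGA $\K$ is \textbf{$\ell$-critical} if
\begin{enumerate}[(a)]
\item it is equivalent to a CDGA with a weight grading by $\Z/\ell$ whose cohomology lies in weight $0$, and
\item $T(\K,u)$ has long torsion for some cocycle $u\in\K^3$.
\end{enumerate}
\end{defn}

\begin{lem}\label{critical}
Being $\ell$-critical is invariant under equivalence. An $\ell$-critical CDGA is $A_{\ell+1}$-formal and is not formal.
\end{lem}
\begin{proof}
Multiplication by $e^{tv}$ identifies $T(\K,u+dv)$ with $T(\K,u)$. A quasi-isomorphism $f:\K\to\K'$ induces an isomorphism $T(\K,u)\to T(\K',fu)$. Indeed, its cone is $d$-acyclic, so a twisted cocycle in the cone has a primitive, constructed one power of $t$ at a time. This proves the invariance of (b), and that of (a) is clear.

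By (a) and Lemma \ref{transfer}, there is a minimal model with $m_k=0$ unless $\ell$ divides $k-2$. So $\K$ is $A_{\ell+1}$-formal.

It remains to see that (b) fails when $d=0$. In that case, if $t^kx$ is a boundary for $tu$, then every coefficient of $x$ is a multiple of $u$. Hence $tx$ is already a boundary.
\end{proof}

If $\K$ is $\ell$-critical, then so is $\K\otimes\mathcal{B}$ for every nonzero CDGA $\mathcal{B}$ with zero differential. For (a), put $\mathcal{B}$ in weight 0. For (b), note that $\K$ is a direct summand of $\K\otimes\mathcal{B}$ as a DG $\K$-module.

The next lemma reduces both conditions to a change of basis over $\Q[t]$.

\begin{lem}\label{module}
Let $S=S_0\otimes\Lambda u$ be a CDGA with zero differential and $|u|=3$, and let $C$ be a finite dimensional DG $S$-module. Regard $C[t]$, with differential $\partial=d+tu$, as a DG $S_0[t]$-module. Suppose that it has a quasi-isomorphic DG submodule of the form $W\otimes\Q[t]=W[t]$, where $W$ is a graded $S_0$-module and
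$$
\partial|_W=t\alpha+t^{\ell+1}\beta\quad\text{for linear maps }\alpha,\beta:W\to W .
$$
If $H^*(W[t])$ has long torsion, then $S\ltimes C$ is $\ell$-critical.
\end{lem}
\begin{proof}
As $C$ is finite dimensional, $C[[t]]=C[t]$. So $H^*(W[t])$ is a direct summand of $T(S\ltimes C,u)$, which gives (b).

For a DG $S_0[t]$-module $D$, define a DG $S$-module $\Psi(D)=S\otimes_{S_0}D$ with differential
$$
\delta(1\otimes x)=1\otimes\partial x-u\otimes tx,\qquad \delta(u\otimes x)=-u\otimes\partial x .
$$
As a complex this is a cone of $t:D\to D$, so $\Psi$ preserves quasi-isomorphisms. If $t$ is injective on $D$, the projection $\Psi(D)\to u\otimes(D/tD)$ is a quasi-isomorphism.

Define $\iota:C\to\Psi(C[t])$ by $\iota(c)=u\otimes c-1\otimes uc$. Direct substitution gives $\delta\iota=-\iota d$ and $\iota(sc)=(-1)^{|s|}s\,\iota(c)$ for $s\in S$. So $\iota$ is a morphism of DG $S$-modules of degree 3. Its composite with the projection is $c\mapsto u\otimes c$, so it is a quasi-isomorphism. Therefore $S\ltimes C\simeq S\ltimes C'$, where $C'$ is a shift of $\Psi(W[t])$.

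Give $S$ and $W$ weight $0$, and give $t$ weight $-1$. The three terms $t\alpha$, $t^{\ell+1}\beta$ and $tu$ of $\delta$ all have weight $-1$ modulo $\ell$. The projection preserves weights and identifies the cohomology of $\Psi(W[t])$ with $u\otimes W$, which has weight $0$. This gives (a).
\end{proof}

To obtain closed manifolds, we adjoin the dual module as in \cite{MSZ}. We write $V^\vee$ for the graded dual of $V$.

\begin{lem}\label{double}
Let $\A$ be a finite dimensional, nonnegatively graded CDGA with zero differential, $\A^0=\Q$ and $\A^1=0$. Let $\K=\A\otimes\Lambda(\theta_1,\ldots,\theta_r)$, where the $\theta_i$ are odd and $d\theta_i\in\A\otimes\Lambda(\theta_1,\ldots,\theta_{i-1})$. Suppose that $\K$ is $\ell$-critical. Then $\A$ is a subalgebra of a Poincar\'e duality algebra $\A^\sharp$ of odd dimension at least $5$, with $(\A^\sharp)^0=\Q$ and $(\A^\sharp)^1=0$, such that $\A^\sharp\otimes_\A\K$ is $\ell$-critical.
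\end{lem}
\begin{proof}
Take $\A^\sharp=\A\ltimes\A^\vee[-n]$ with $n$ odd and large. The evaluation pairing makes it a Poincar\'e duality algebra of dimension $n$, with the required terms in degrees 0 and 1. We have
$$
\A^\sharp\otimes_\A\K=\K\ltimes(\A^\vee\otimes_\A\K)[-n].
$$
Let $\nu$ be the functional on $\A^\vee\otimes_\A\K$ which takes the coefficient of $\theta_1\cdots\theta_r$ and evaluates it at $1\in\A$. It vanishes on boundaries, since differentiating the factor $\theta_i$ of a monomial leaves no $\theta_i$. The pairing $(x,k)\mapsto\nu(xk)$ with $\K$ is perfect. So $\A^\vee\otimes_\A\K$ is isomorphic to a shift of $\K^\vee$ as a DG $\K$-module, and $\A^\sharp\otimes_\A\K\cong\K\ltimes\K^\vee[-n']$ for some $n'$.

Condition (b) holds because $\K$ is a direct summand as a DG $\K$-module. For (a), a quasi-isomorphism $\K_1\to\K_2$ induces quasi-isomorphisms
$$
\K_1\ltimes\K_1^\vee[-n']\longleftarrow\K_1\ltimes\K_2^\vee[-n']\longrightarrow\K_2\ltimes\K_2^\vee[-n'].
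$$
We may thus assume that $\K$ itself has a grading as in (a). Give the dual of its weight $i$ part the weight $-i$. This is a weight grading on $\K\ltimes\K^\vee[-n']$ with cohomology in weight $0$.
\end{proof}

\subsection{The bound is attained for every fiber}

We begin with the algebra for a product of $r$ odd spheres. For $I\subset\{1,\ldots,r\}$, we write $\theta_I$ for the ordered product of the $\theta_i$ with $i\in I$, and similarly for other generators.

\begin{prop}\label{example one}
Let $r\geq1$, and prescribe positive even degrees $|\omega_1|,\ldots,|\omega_r|$. There are an algebra $\A$ as in Lemma \ref{double} and elements $\omega_i\in\A$ of these degrees such that $\K=\A\otimes\Lambda(\theta_1,\ldots,\theta_r)$, with $d\theta_i=\omega_i$, is $r$-critical.
\end{prop}
\begin{proof}
Let $R=\Q[\omega_1,\ldots,\omega_r]/(\omega_1^3,\ldots,\omega_r^3)\otimes\Lambda u$ with $|u|=3$. Consider the $R$-modules
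\begin{align*}
N_0&=\Q[\omega_1,\ldots,\omega_r]/(\omega_1^2,\ldots,\omega_r^2)\otimes\Lambda(e_1,\ldots,e_r),& &|e_i|=|\omega_i|-3,\\
N_i&=\Q[\omega_i]/(\omega_i^2),& &1\leq i\leq r.
\end{align*}
On $N_0$, the element $u$ acts as the derivation $\sum_i\omega_i\,\partial/\partial e_i$. On $N_i$, both $u$ and the $\omega_j$ with $j\neq i$ act as zero. Put $N'=N_0\oplus\cdots\oplus N_r$.

Let $w$ have degree 3. Let $\varepsilon:N'\to\Q w$ send the monomial $1$ of each summand to $w$, and all other monomials to $0$. On $N=N'\oplus\Q w$, let the $\omega_i$ and $u$ kill $w$, and add $\varepsilon$ to the action of $u$ on $N'$. This is an $R$-module, because $\varepsilon$ vanishes on $\sum_i\omega_iN'$, which contains the image of the old action of $u$. Shift $N$ by an even integer so that it lies in degrees at least 2, and set $\A=R\ltimes N$.

Write $\Theta=\Lambda(\theta_1,\ldots,\theta_r)$ and $C=\Theta\otimes N$, so that $\K=(\Theta\otimes R)\ltimes C$. Let $S_0=\Lambda(\omega_1^2\theta_1,\ldots,\omega_r^2\theta_r)$ and $S=S_0\otimes\Lambda u$. By the K\"unneth formula, the inclusion $S\subset\Theta\otimes R$ is a quasi-isomorphism. Hence $\K\simeq S\ltimes C$. The generators of $S_0$ act as zero on $C$, so in applying Lemma \ref{module} we only need to work over $\Q[t]$.

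The complex $C[t]$ has the subcomplex $\Theta w[t]$ with zero differential, and the quotient is $\bigoplus_{i=0}^r(\Theta\otimes N_i)[t]$. Put $\eta_i=\omega_i\theta_i$ and $\bar e_i=e_i-t\theta_i$. The summand $(\Theta\otimes N_0)[t]$ of the quotient is a CDGA with $\partial\theta_i=\omega_i$ and $\partial\bar e_i=0$. So its cohomology is free over $\Q[t]$ on the monomials $\eta_J\bar e_I$. For $i\geq1$, the cohomology of the $i$-th summand is free on the monomials in $\eta_i$ and the $\theta_j$ with $j\neq i$.

These monomials and the elements $\theta_Iw$ therefore form a $\Q[t]$-basis of a quasi-isomorphic subcomplex of $C[t]$. Its differential comes from $t\varepsilon$. It kills $\Theta w$ and every monomial containing some $\eta_i$, while
$$
\partial\bar e_I=\pm t^{|I|+1}\theta_Iw,\qquad \partial\theta_I^{(i)}=\pm t\,\theta_Iw\quad(i\notin I).
$$
Here $\theta_I^{(i)}$ is the monomial $\theta_I$ in the $i$-th summand.

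For each proper subset $I$, choose $i\notin I$ and replace $\bar e_I$ by $\bar e_I\pm t^{|I|}\theta_I^{(i)}$, with the sign that makes it closed. Let $W$ be the $\Q$-span of the new basis. Then $\partial$ sends every basis element into $tW$, except that
$$
\partial(\bar e_1\cdots\bar e_r)=\pm t^{r+1}\theta_1\cdots\theta_rw .
$$
The differential of no other basis element involves $\theta_1\cdots\theta_rw$. So the class of this element is killed by $t^{r+1}$ and by no lower power. Lemma \ref{module} now applies with $\ell=r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
Let $P=H^*(BG)$, $Q=H^*(BH)$ and $s=\rk H$. Since $Q$ is finite over $P$ and has dimension $s$, the kernel of $P\to Q$ has height $r$. Choose a homogeneous regular sequence $f_1,\ldots,f_r$ in this kernel, and extend it by $g_1,\ldots,g_s$ to a homogeneous system of parameters of $P$. Then $P$ is a finite free module over the polynomial ring $P_0=\Q[f_1,\ldots,f_r,g_1,\ldots,g_s]$. The quotient $Q/(g)$ is finite over $P/(f,g)$, hence finite dimensional. So the $g_j$ are a system of parameters of the Cohen-Macaulay ring $Q$, and thus a regular sequence in it.

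Apply Proposition \ref{example one} with $|\omega_i|=|f_i|$, and then Lemma \ref{double}. We get a Poincar\'e duality algebra $\A^\sharp$ for which $\K^\sharp=\A^\sharp\otimes\Lambda(\theta_1,\ldots,\theta_r)$, with $d\theta_i=\omega_i$, is $r$-critical. Map $P_0$ to $\A^\sharp$ by $f_i\mapsto\omega_i$ and $g_j\mapsto0$, and set
$$
\mathcal{B}=\A^\sharp\otimes_{P_0}P .
$$
This algebra is finite and free over $\A^\sharp$, with $\mathcal{B}^0=\Q$ and $\mathcal{B}^1=0$. By freeness, the annihilator of $(\A^\sharp)^{>0}$ in $\mathcal{B}$ is the top class of $\A^\sharp$ times $\mathcal{B}$. As a $P$-module, this is a shift of $P/(f,g)$. That ring is a complete intersection, so its socle is one-dimensional, and it lies in even degree. Hence the socle of $\mathcal{B}$ is one-dimensional, and $\mathcal{B}$ is a Poincar\'e duality algebra of odd dimension at least 5.

By the Sullivan-Barge theorem, $\mathcal{B}$ is the cohomology ring of a closed simply connected formal manifold $M$. Apply Lemma \ref{bundles} to the natural map $P\to\mathcal{B}$, and let $X$ be the associated $G/H$-bundle. By \eqref{model} and the freeness of $P$ over $P_0$,
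$$
\APL(X)\simeq\mathcal{B}\otimes^L_PQ\simeq\A^\sharp\otimes^L_{P_0}Q .
$$
Compute the last term by the Koszul resolution of $P_0$ over $P_0\otimes P_0$. The $f_i$ vanish in $Q$ and the $g_j$ vanish in $\A^\sharp$, so we obtain
$$
\APL(X)\simeq\K^\sharp\otimes\big(Q\otimes\Lambda(\gamma_1,\ldots,\gamma_s),\ d\gamma_j=g_j\big)\simeq\K^\sharp\otimes Q/(g).
$$
This CDGA is $r$-critical. By Lemma \ref{critical}, $X$ is $A_{r+1}$-formal and not formal.
\end{proof}

When $H$ is connected and the base is a closed oriented manifold, the total space is a closed orientable manifold. So Corollary \ref{tensors} follows from Theorems \ref{main} and \ref{comparison}.

\section{Obstructions to the Formality of Iterated Sphere Bundles}

An $S^p$-bundle $Y$ over a formal manifold $M$, with $p$ odd, has the model $H^*(M)\otimes\Lambda\theta$ with $d\theta=\omega$. The Euler class of a sphere bundle over $Y$ is represented by $y-\theta a$, where $y,a\in H^*(M)$ and $\omega a=0$. When both terms are present, this cocycle is not homogeneous for the weight used in Section 3.1. We use the two terms to link arbitrarily many triple products into a single long one.

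\begin{prop}\label{example two}
Let $p<q$ be positive odd integers and $\ell\geq1$. There are an algebra $\A$ as in Lemma \ref{double} and elements $\omega\in\A^{p+1}$, $y\in\A^{q+1}$, $a\in\A^{q+1-p}$ with $\omega a=0$ such that
$$
\K=\A\otimes\Lambda(\theta,\phi),\qquad d\theta=\omega,\quad d\phi=y-\theta a,
$$
is $\ell$-critical.
\end{prop}
\begin{proof}
\textbf{Step 1. The algebra.} Let $R_0$ have basis $1,\omega,a$, with all products of $\omega$ and $a$ equal to zero. Note that $|a|$ is odd and at least 3. Put $R=R_0\otimes\Lambda u\otimes\Q[y]$ with $|u|=3$. For $1\leq j\leq\ell$, let $B_j$ be the $R_0\otimes\Lambda u$-module with basis $x_j,v_j,s_j,n_j$, on which the only nonzero products with $\omega,a,u$ are
$$
ax_j=s_j,\qquad uv_j=s_j,\qquad\omega v_j=n_j .
$$
Let $R_0\tau_j$ be a free $R_0$-module of rank one. The degrees are
\begin{gather*}
|x_j|=2j+2,\qquad|s_j|=|x_j|+|a|,\qquad|v_j|=|s_j|-3,\\
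|n_j|=|x_j|+q-1,\qquad|\tau_j|=|n_j|-3 .
\end{gather*}
On $N=\Q[y]\otimes\bigoplus_j(B_j\oplus R_0\tau_j)$, complete the action of $u$ by
\begin{equation}\label{link}
u\tau_j=n_j+yx_{j-1}\qquad(x_0=0),
\end{equation}
extended $R_0[y]$-linearly with Koszul signs. The formula is homogeneous, and $u$ kills its right side. So $N$ is a graded $R$-module, and it lies in degrees at least 3. Set $\widehat\A=R\ltimes N$ and $\A=\widehat\A/(y^2)$.

\textbf{Step 2. A smaller model.} Put $z=\theta a$, so that $dz=0$ and $z^2=0$. As $\widehat\A$ is free over $\Q[y]$, we have $\K\simeq\widehat\A\otimes\Lambda(\theta,\phi,\psi)$ with $d\psi=y^2$. Since $y^2=(y-z)(y+z)$, the element $\psi'=\psi-\phi(y+z)$ is closed. Hence
$$
\K\simeq\big(\widehat\A\otimes\Lambda(\theta,\phi)\big)\otimes(\Lambda\psi',0),
$$
and it suffices to show that the first factor is $\ell$-critical.

The same identity shows that $y-z$ is not a zero divisor in $\widehat\A\otimes\Lambda\theta$. So the first factor is equivalent to
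$$
(\widehat\A\otimes\Lambda\theta)/(y-z)=(\Lambda\theta\otimes R_0\otimes\Lambda u)\ltimes\Big(\Lambda\theta\otimes\bigoplus_j(B_j\oplus R_0\tau_j)\Big).
$$
In this quotient, \eqref{link} reads $u\tau_j=n_j+zx_{j-1}$.

The span $S_0$ of $1,a,z,\theta\omega$ is a quasi-isomorphic subalgebra of $\Lambda\theta\otimes R_0$ with zero differential. The quotient therefore has the quasi-isomorphic subalgebra $S\ltimes C$, where
$$
S=S_0\otimes\Lambda u,\qquad C=\bigoplus_j\big((\Lambda\theta\otimes B_j)\oplus S_0\tau_j\big).
$$

\textbf{Step 3. The twisted differential.} In $C[t]$ we have $zx_j=\theta s_j$ and
$$
\partial(\theta v_j)=n_j-tzx_j,\qquad\partial\tau_j=tn_j+tzx_{j-1}.
$$
So $\bar\tau_j=\tau_j-t\theta v_j$ satisfies
\begin{equation}\label{chain}
\partial\bar\tau_j=tz(x_{j-1}+tx_j).
\end{equation}
Let $U_j$ be the span of $x_j,v_j,s_j,\theta x_j,\theta s_j,\theta n_j$. It is an $S$-submodule of $C$ on which $d=0$, and $u$ kills each of these basis elements except $v_j$. Thus
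$$
D=\bigoplus_j\big(U_j[t]\oplus S_0[t]\bar\tau_j\big)
$$
is a DG $S_0[t]$-submodule of $C[t]$. The quotient is free over $\Q[t]$ on the $\theta v_j$ and $n_j$, with $\partial(\theta v_j)=n_j$. So $D\subset C[t]$ is a quasi-isomorphism.

\textbf{Step 4. A change of basis.} For each of the six basis elements $c_j$ of $U_j$, put $\bar c_j=c_j+tc_{j+1}$. Here $c_{j+1}$ is the corresponding element of $U_{j+1}$, and $c_{\ell+1}=0$. These elements are homogeneous, and they span an $S$-module $\bar U_j$ isomorphic to $U_j$. Put
$$
\rho=\sum_{j=1}^\ell(-t)^{j-1}\bar\tau_j,\qquad W=\bigoplus_{j=1}^\ell\bar U_j\oplus S_0\rho\oplus\bigoplus_{j=2}^\ell S_0\bar\tau_j .
$$
Both substitutions are unitriangular over $\Q[t]$, so $D=W[t]$ as an $S_0[t]$-module. By \eqref{chain}, the sum for $\partial\rho$ telescopes, and we obtain
$$
\partial\bar v_j=t\bar s_j,\qquad\partial\bar\tau_j=tz\bar x_{j-1}\quad(2\leq j\leq\ell),\qquad\partial\rho=(-t)^{\ell+1}z\bar x_\ell .
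$$
The other basis elements of the $\bar U_j$ are closed. So are the multiples of $\rho$ and $\bar\tau_j$ by $S_0^{>0}$, because $S_0^{>0}z=0$.

Hence $\partial|_W$ has the form $t\alpha+t^{\ell+1}\beta$. The class of $z\bar x_\ell=\theta s_\ell$ is killed by $t^{\ell+1}$ and by no lower power. By Lemma \ref{module}, $S\ltimes C$ is $\ell$-critical.
\end{proof}

\begin{proof}[Proof of Theorem \ref{two stage}]
Apply Proposition \ref{example two} with $\ell=n-1$, and then Lemma \ref{double}. By the Sullivan-Barge theorem, $\A^\sharp$ is the cohomology ring of a closed simply connected formal manifold $M$. Lemma \ref{bundles} gives an oriented $S^p$-bundle $Y\to M$ whose Euler class is a nonzero multiple of $\omega$. After rescaling $\theta$, we have $\APL(Y)\simeq\A^\sharp\otimes\Lambda\theta$ with $d\theta=\omega$.

The cocycle $y-\theta a$ now defines a class in $H^{q+1}(Y)$. Applying Lemma \ref{bundles} to $Y$ gives an oriented $S^q$-bundle $X\to Y$ whose Euler class is a nonzero multiple of this class. After rescaling $\phi$, we have $\APL(X)\simeq\A^\sharp\otimes_\A\K$. This CDGA is $(n-1)$-critical, and Lemma \ref{critical} finishes the proof.
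\end{proof}

\begin{proof}[Proof of Theorem \ref{towers}]
Suppose first that $k_1\geq\cdots\geq k_r$. The space $X_r$ has a model $H^*(X_0)\otimes\Lambda(\theta_1,\ldots,\theta_r)$, where $|\theta_i|=k_i$ and $d\theta_i$ involves only the $\theta_j$ with $j<i$. In a term $c\,\theta_j$ of $d\theta_i$, the degree $|c|=k_i+1-k_j$ is odd and at most 1, so $c=0$. A term containing $\theta_j\theta_{j'}$ would require $k_j+k_{j'}\leq k_i+1$. This forces $k_j=k_{j'}=k_i=1$, which is excluded.

Thus every $d\theta_i$ lies in $H^*(X_0)$. Giving each $\theta_i$ weight 1, we see from Proposition \ref{width} that $A_{r+2}$-formality implies formality. For sharpness, apply Proposition \ref{example one} with $|\omega_i|=k_i+1$ and then Lemma \ref{double}. Realizing the result as in the preceding proof gives a tower with $X_r$ $A_{r+1}$-formal and not formal.

Otherwise $k_i<k_j$ for some $i<j$. Take the bundles constructed for Theorem \ref{two stage} with $p=k_i$ and $q=k_j$. Use their pullbacks as the $i$-th and $j$-th stages, and trivial bundles at all other stages. Then $X_r$ is the product of $X$ with spheres, so $\APL(X_r)$ is still $(n-1)$-critical. As $n$ is arbitrary, the theorem follows.
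\end{proof}

\begin{rmk}
For two-stage towers over closed simply connected formal manifolds, Theorem \ref{towers} covers all odd $p$ and $q$. If $p\geq q$, the Bianchi-Massey and pentagonal tensors decide formality, and the second cannot be omitted. If $p<q$, no finite order suffices. We have not settled the case $p=q$ over a base with $H^1\neq0$. There the element $a$ would have degree 1, and the realization theorem used above does not apply.
\end{rmk}

\end{document}
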